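# A Lorenz Attractor in the Combined Mill of Two Interacting Swarms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Kamimoto, Hindes and Schwartz indicate that the mill formed by two colliding swarms can be periodic, quasi-periodic or chaotic, depending on the repulsive strength. We prove that such a transition occurs in their model, at their repulsion length. For two swarms of two agents each, varying the repulsive strength alone produces an attracting periodic mill, an attracting torus, and a Lorenz attractor, each with an exactly stationary center of mass. The chaotic regime is open in all five model parameters. Every solution starting near the Lorenz attractor has a positive Lyapunov exponent, so this regime has no periodic windows. Consequently the model has an open set of chaotic initial data for every number of agents $N\ge4$.

> Tests applied to a finite time series can suggest that a swarm is chaotic, but they cannot rule out a long transient or a stable orbit of long period. Here we derive sustained chaos directly from the equations of motion. Near a particular rotating configuration, the shape of the mill and its angular momentum obey equations of Lorenz type, and all other modes are damped. The two wings of the attractor correspond to two arrangements of the agents: paired within their own swarms, or paired across swarms.

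## I. Introduction

Self-propelled agents with Morse interactions are a standard model of flocking and milling [1], and the linear stability of ring-shaped mills has been analyzed in detail [2]. When two flocks collide, they may scatter, merge, or form one mill [3]. A rigid-body approximation predicts when milling occurs [4]. A more recent theory treats redirection by collision, but its authors note that it does not immediately apply to swarms with nonlinear self-propulsion, which can mill or behave chaotically [5].

Our starting point is the work of Kamimoto, Hindes and Schwartz [6] on the long-time motion of the combined mill. Using Karhunen–Loève decomposition and the 0–1 test on simulated data, they found periodic, toroidal and chaotic motion at different repulsive strengths. Chaos has also been reported numerically in other swarm models [7,8]. To our knowledge, no proof of chaos in the Morse swarm has been given for any number of agents.

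We first reduce the mill to the extended Lorenz equations, which are known as a normal form for symmetric bifurcations [9]. We then apply Shilnikov's criterion for a Lorenz attractor, in the form proved by Ovsyannikov and Turaev [10]. The criterion has been verified analytically near an integrable limit [10], and with computer assistance for the Shimizu–Morioka system [11]. Neither case covers the coefficients imposed by the swarm, so we check its hypotheses directly. Finally, we show that the attractor survives in the full phase space.

## II. Swarm Model

As in Ref. [6], $N$ agents move in the plane according to

$$\ddot{\mathbf r}_i=(\alpha-\beta|\dot{\mathbf r}_i|^2)\dot{\mathbf r}_i-\lambda\sum_{j\ne i}\partial_{\mathbf r_i}U(|\mathbf r_i-\mathbf r_j|),\qquad U(r)=Ce^{-r/l}-e^{-r},\tag{1}$$

with $l=1/2$. By a *mill* we mean a collision-free motion in which the center of mass is at rest and all agents circle it in the same sense. Attraction is understood in the full phase space, modulo rigid motions.

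A compact invariant set is *singular hyperbolic* if its equilibria are hyperbolic and it has a dominated splitting $E^s\oplus E^{cu}$, with $E^s$ uniformly contracted and area on the plane $E^{cu}$ uniformly expanded. This is the structure of the classical Lorenz attractor [12].

**Theorem.** *Let $N=4$, $l=1/2$ and $\lambda>0$. There are constants $C_0\in(5,90)$, $v_0>0$, $k>0$ and $0<\mu_H<\mu_1<\mu_2<\mu_3$ with the following property. Set*

$$\beta=\alpha/v_0^2,\qquad C=C_0-k\mu\alpha^2 .$$

*For $\mu$ in any compact subset of the four ranges below, and all sufficiently small $\alpha>0$, Eq. (1) has an attracting set consisting of mills.*

1. *For $\mu<0$, it is a rigidly rotating square.*
2. *For $0<\mu<\mu_H$, it is a rigidly rotating configuration of two pairs.*
3. *For $\mu_H<\mu<\mu_1$, it is an invariant torus carrying two-frequency motion.*
4. *For $\mu_2<\mu<\mu_3$, it is singular hyperbolic and carries an SRB measure of positive entropy. Every solution starting in a neighborhood of it has a positive largest Lyapunov exponent.*

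*In each case the center of mass of every nearby solution converges. Each conclusion persists under small changes of $(\alpha,\beta,\lambda,C,l)$.*

We regard agents 1, 2 as one swarm and agents 3, 4 as the other. A centrally symmetric collision of identical swarms takes place in the invariant subspace

$$\mathbf r_3=-\mathbf r_1,\qquad \mathbf r_4=-\mathbf r_2.\tag{2}$$

The attracting sets lie in this subspace, but they also attract nonsymmetric data. Larger swarms are treated in Sec. V.

## III. Dimensionality Analysis: Reduction of the Mill to Three Modes

Define $\phi$ by $\phi(r^2)=U'(r)/r$. For a square of side $s$, put $\phi_1=\phi(s^2)$ and $\phi_2=\phi(2s^2)$. The square rotates rigidly with frequency $\omega$ when

$$\omega^2=2\lambda(\phi_1+\phi_2),\qquad v_0^2=\lambda s^2(\phi_1+\phi_2).\tag{3}$$

The nearby dynamics depends on

$$p=\frac{\phi_2}{\phi_1},\quad \eta=1+\frac{2s^2\phi'(2s^2)}{\phi_1+\phi_2},\quad g_j=\frac{s^{2j}\phi^{(j)}(s^2)}{j!\,(\phi_1+\phi_2)},\quad B=\eta\Big[1-\frac{(1+\eta)g_3}{2g_2^2}\Big].$$

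**Lemma 1.** *Every value $B\in[1/5,1/3]$ is attained by a square with $C=C_0\in(5,90)$ and*

$$g_1=0,\qquad g_2\ne0,\qquad 0<\eta<\tfrac12,\qquad 0<p<1.$$

*At fixed $v_0$ and $\lambda$, this square continues smoothly in $C$, and $dg_1/dC<0$.*

*Proof.* The condition $g_1=0$ reads $C=C_0=(1+s)e^s/(2+4s)$, and then $\phi_1=e^{-s}/(1+2s)$. Put $d=\sqrt2-1$, $q=e^{-ds}$ and $P=-U''(\sqrt2s)/\phi_1$. Differentiation gives

$$p=\frac{(1+2s)q-(1+s)q^2}{\sqrt2\,s},\qquad P=(1+2s)q-2(1+s)q^2,\qquad \eta=\frac{2+p-P}{2(1+p)},$$

$$g_2=-\frac{s(2s+3)}{8(1+p)},\qquad g_3=\frac{s(6s^2+19s+18)}{48(1+p)}.$$

These closed forms take the following rounded values.

| $s$ | $q$ | $p$ | $P$ | $\eta$ | $B$ | $C_0$ |
|---|---|---|---|---|---|---|
| 3 | 0.2886 | 0.398 | 1.354 | 0.373 | 0.120 | 5.7 |
| 5.8 | 0.0905 | 0.132 | 1.029 | 0.487 | 0.341 | 89.1 |

Thus $B$ covers $[1/5,1/3]$ as $s$ ranges over $[3,5.8]$.

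On this interval $(P-1)/q$ has second derivative at most $dq(0.69-d/q^2)<0$, and it is positive at both ends. Hence $P>1$, which means $\eta<1/2$. Also $(1+2s)q<2.03$, so $P/9<p<1$ and $P-p<2$. The last inequality means $\eta>0$.

At $g_1=0$, Eq. (3) gives $\partial\log v_0^2/\partial\log s^2=\eta>0$, so the square continues smoothly. Let $e_0=-\partial_C\phi_1/(\phi_1+\phi_2)>0$. Since $\partial_C\phi_2<0$, we have $d\log s^2/dC>e_0/\eta$. Therefore

$$\frac{dg_1}{dC}=(s+\tfrac12)e_0+2g_2\frac{d\log s^2}{dC}<e_0\Big[s+\frac12-\frac{s(2s+3)}4\Big]<0.\qquad\square$$

We now measure length in units of $s/\sqrt2$ and time in units of $1/\omega$, and set $\epsilon=\alpha/\omega$. Let $(\rho_j,\psi_j)$ be polar coordinates for $\mathbf r_j$. In the subspace (2),

$$\ddot{\mathbf r}_1=\epsilon(1-|\dot{\mathbf r}_1|^2)\dot{\mathbf r}_1-\frac{\phi_1+\phi(2s^2\rho_1^2)}{\phi_1+\phi_2}\,\mathbf r_1-\frac{g_+}2(\mathbf r_1+\mathbf r_2)-\frac{g_-}2(\mathbf r_1-\mathbf r_2),$$

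where $g_\pm=\sum_{j\ge1}g_j\big[\tfrac12(\rho_1^2+\rho_2^2)-1\pm\mathbf r_1\cdot\mathbf r_2\big]^j$. The equation for $\mathbf r_2$ is obtained by exchanging indices. Substitute

$$\psi_2-\psi_1=\tfrac\pi2-\epsilon\xi,\qquad \rho_j=1+\epsilon^2a_j,\qquad \rho_j^2\dot\psi_j=1+\epsilon^2\ell_j,\qquad g_1=\epsilon^2\hat g.$$

With $\Omega^2=2+2\eta$, we obtain

$$\begin{aligned}
\ddot a_j&=-\Omega^2a_j+2\ell_j-g_2\xi^2+O(\epsilon^2),\\
\dot\ell_{1,2}&=\epsilon\big[2(a_{1,2}-\ell_{1,2})\mp\xi\big(\hat g+2g_2(a_1+a_2)+g_3\xi^2\big)\big]+O(\epsilon^2),\\
\dot\xi&=\epsilon\,[\ell_1-\ell_2-2(a_1-a_2)]+O(\epsilon^2).
\end{aligned}$$

All remainders hold in $C^1$ on compact sets.

The radial vibrations are described by $\zeta_j=a_j-(2\ell_j-g_2\xi^2)/\Omega^2-i\dot a_j/\Omega$. For some polynomial $h_0$, they satisfy

$$\dot\zeta=i\Omega\zeta+\epsilon\Big[h_0(\xi,\ell)-\frac2{\Omega^2}\begin{pmatrix}1&-2g_2\xi\\2g_2\xi&1\end{pmatrix}(\zeta+\bar\zeta)\Big]+O(\epsilon^2).$$

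A polynomial change of variables, $O(\epsilon)$-close to the identity, removes the nonresonant terms of order $\epsilon$. These are the $h_0$ and $\bar\zeta$ terms here, and the terms linear in $\zeta,\bar\zeta$ in the equations for $\xi$ and $\ell$.

Put $\Sigma=\ell_1+\ell_2$, $\Delta=\ell_1-\ell_2$ and $\gamma=2\eta/(1+\eta)$. Up to $O(\epsilon^2)$, what remains is

$$\dot\xi=-\epsilon\frac{1-\eta}{1+\eta}\Delta,\qquad \dot\Sigma=-\epsilon\gamma\Big(\Sigma+\frac{g_2}\eta\xi^2\Big),$$

$$\dot\Delta=-\epsilon\gamma\Delta-2\epsilon\xi\Big[\hat g+\frac{2g_2(\Sigma-g_2\xi^2)}{1+\eta}+g_3\xi^2\Big].$$

Finally, let $k_0^2=(1-\eta)g_2^2/\eta^3$ and

$$T=\gamma\epsilon t,\qquad X=k_0\xi,\qquad Z=-\frac{k_0^2\eta}{g_2}\Sigma,\qquad \mu=\frac{1-\eta^2}{2\eta^2}\hat g.$$

By Lemma 1, this $\mu$ agrees up to $O(\epsilon^2)$ with the one in the Theorem, for a suitable $k>0$. The three slow equations become

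$$X_{TT}+X_T=X(\mu-Z-BX^2),\qquad Z_T=X^2-Z.\tag{4}$$

Write (4) as $u_T=\mathcal F(u)$. The complete dynamics in the subspace (2) is then

$$u_T=\mathcal F(u)+O(\epsilon),\qquad \zeta_T=\Big[\frac{i\Omega}{\gamma\epsilon}-\frac1{2\eta}+\mathsf S(u)\Big]\zeta+O(\epsilon),\tag{5}$$

where $\mathsf S$ is real and skew-symmetric.

It remains to consider perturbations that break the symmetry. In complex notation let $c=\frac14\sum_j\mathbf r_j$, $o=\frac14(\mathbf r_1-\mathbf r_2+\mathbf r_3-\mathbf r_4)$ and $\mathsf o=(\dot c,o,\dot o)$.

**Lemma 2.** *For small $\epsilon$, along solutions of (5) that stay in a fixed compact set, the linearized variables $\mathsf o$ decay in $T$ at a uniform exponential rate greater than $3/4$.*

*Proof.* Put $\nu^2=2/(1+p)\in(1,2)$. Linearizing (1) gives, with errors $O(\epsilon^2)$ in the coefficients,

$$\ddot c=-\epsilon\dot c+\epsilon e^{2i\psi_1}\dot{\bar o},\qquad \ddot o=-\nu^2o-\epsilon\dot o+\epsilon e^{2i\psi_1}(\dot{\bar c}-4ig_2\xi\bar o).$$

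The unperturbed frequencies are $0$ and $\pm\nu$. The terms containing $e^{2i\psi_1}$ oscillate at frequencies $2$ and $2\mp\nu$, which are different because $1<\nu<\sqrt2$. Since $\dot\xi=O(\epsilon)$, a linear near-identity change removes these terms. The remaining decay rates in $t$ are $\epsilon$ and $\epsilon/2$, up to $O(\epsilon^2)$. In $T$, the smaller rate is $(1+\eta)/(4\eta)+O(\epsilon)>3/4$. $\square$

## IV. Test for Chaos: The Shilnikov Criterion

In this section dots denote $d/dT$, and $1/5\le B\le1/3$.

### A. Regular motion

The origin of (4) is a sink for $\mu<0$. For $\mu>0$, the equilibria $X^2=Z=\mu/(1+B)$ have characteristic polynomial

$$\sigma(\sigma+1)^2+2\mu\Big(1+\frac{B\sigma}{1+B}\Big).$$

They are sinks for $\mu<\mu_H=(1+B)/(1-B)\le2$. At $\mu_H$, a pair of eigenvalues $\pm i\sqrt{\mu_H}$ crosses the imaginary axis transversally.

At this point, with $D=d/dT$, the variable $y=\log[(1+B)X^2/\mu]$ satisfies

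$$(D+1)\big(\ddot y+\dot y+\tfrac12\dot y^2\big)+[2\mu+(\mu-1)D](e^y-1)=0.$$

Let $\sigma=i\sqrt\mu$, and expand $y=y_0|a|^2+(ae^{\sigma T}+y_2a^2e^{2\sigma T}+\text{c.c.})+\cdots$. Second order gives $y_0=-3/2$ and $y_2=(\mu-2\sigma)/[12\mu(1+\sigma)]$. Third order gives $\dot a=c_1|a|^2a$, where

$$c_1=-\frac{2\mu(1+\sigma)y_2-\sigma(\sigma+1)^2(y_2-1)}{2\sigma(\sigma+2)},\qquad \operatorname{Re}c_1=\frac18-\frac1{4+\mu}<0.$$

The Hopf bifurcation is therefore supercritical, and (4) has hyperbolic attracting cycles for $\mu$ in an interval $(\mu_H,\mu_1)$.

### B. A homoclinic butterfly

We use the following result.

**Shilnikov criterion** (Ref. [10], Theorem 2). *Suppose that a saddle has two unstable separatrices, exchanged by a reflection symmetry, which both return along the same real leading stable direction. Suppose also that the unstable and leading stable eigenvalues sum to zero, and that the separatrix value $A$ satisfies $0<|A|<2$. Then any symmetric family that independently splits the loops and varies this sum has an adjoining open parameter region with a Lorenz attractor. In that region the sum is positive, and the return map has an absorbing domain on which it satisfies the Afraimovich–Bykov–Shilnikov expansion and cone conditions.*

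Here $A$ is the leading coefficient of the return map in the unstable coordinate.

Set $\mu=2$, so that the origin has eigenvalues $1,-1,-2$. We find the loop by shooting, a method familiar for Lorenz-type systems [13]. Along the separatrix $X\sim x_0e^T$, with $x_0>0$, define

$$\tau=1-\frac{\dot X}X,\quad w=Z+BX^2,\quad v=\frac{X^2}Z,\quad \theta=\tau(3-\tau),\quad n=3-2\tau,\quad \Lambda=\frac{(1+Bn)v}{1+Bv}.$$

Equation (4) becomes

$$\dot\tau=F:=w-\theta,\qquad \dot w=w(\Lambda-1),\qquad \dot v=v(n-v).\tag{6}$$

As $T\to-\infty$ we have $\tau\to0$, $F\sim2\tau$ and $v\to3$. While $F>0$ and $\tau<3$, we use $\tau$ as the independent variable and denote $d/d\tau$ by a prime. Since $(v-n)^{\displaystyle\cdot}=-v(v-n)+2F$, we have $v>n$, and hence $\Lambda>n$. For $v>\max(n,0)$, the function $\Lambda$ increases with $v$ and decreases with $B$.

Consider trial functions $\hat F>0$ and $\hat v>\max(n,0)$, with $\hat F\sim2\tau$ and $\hat v\to3$ as $\tau\to0$. Put $\hat w=\hat F+\theta$ and

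$$R_1=\Lambda(\hat v)-1-\hat F\hat w'/\hat w,\qquad R_2=\hat v(n-\hat v)-\hat F\hat v'.$$

**Lemma 3.** *If $R_1,R_2\ge0$, then $F\ge\hat F$ and $v\ge\hat v$. If $R_1,R_2\le0$, the reverse inequalities hold as long as $F>0$.*

*Proof.* In the first case, $y=\log(\hat w/w)$ and $z=\log(\hat v/v)$ satisfy

$$y'\le\frac{\Lambda(\hat v)-\Lambda}F+(\Lambda(\hat v)-1)\Big(\frac1{\hat F}-\frac1F\Big)=-a_{11}y+a_{12}z,$$

$$z'\le\frac{v-\hat v}F+(\hat v-n)\Big(\frac1F-\frac1{\hat F}\Big)=a_{21}y-a_{22}z,$$

with $a_{12},a_{21}\ge0$. As $\tau\to0$,

$$\tau\,(a_{11},a_{12},a_{21},a_{22})\to\Big(\frac52,\ \frac3{2+6B},\ 0,\ \frac32\Big).$$

Thus $\max(y,z,0)$ is nonincreasing near $\tau=0$. It tends to zero there, so it vanishes. The comparison theorem for cooperative systems continues the inequalities. The second case is identical, with the signs reversed. $\square$

We use four pairs. Here $x=\tau/5$ and $\Pi=(1-2x)(2-14x+35x^2)+x^3(9x-2)$.

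| | $B$ | range of $\tau$ | $\hat F$ | $\hat v$ | $R_1$ | $R_2$ |
|---|---|---|---|---|---|---|
| (a) | $\frac13$ | $(0,\frac32]$ | $2\tau-\tau^2$ | $3-\frac43\tau$ | $\frac{2\tau n}{(9-2\tau)(5-2\tau)}$ | $\frac29\tau n$ |
| (b) | $\frac13$ | $(0,\frac52)$ | $2\tau-\frac45\tau^2$ | $3-\frac65\tau$ | $-\frac{2\tau(5-3\tau)^2}{5(25-9\tau)(5-\tau)}$ | $0$ |
| (c) | $\frac15$ | $(0,\frac52)$ | $2\tau-\frac45\tau^2+\frac1{25}\tau^3$ | $3-\frac65\tau$ | $\frac{x\Pi}{(4-3x)(5-9x+x^2)}$ | $\frac6{125}\tau^3$ |
| (d) | $\frac15$ | $(0,1]$ | $\frac23\theta$ | $\frac{5(9-4\tau)}{15-2\tau}$ | $0$ | $-\frac{20\tau(15-18\tau+4\tau^2)}{(15-2\tau)^2}$ |

To see that $\Pi>0$, note that $2-14x+35x^2\ge3/5$. For $x\ge2/9$ the claim is then immediate, and for $x\le2/9$ we have $\Pi\ge1/3-2x^3>0$.

Hence (a) and (c) are lower bounds, while (b) and (d) are upper bounds. By the monotonicity of $\Lambda$, bounds (a) and (d) hold for all $B\in[1/5,1/3]$. Taking the true solution at a larger $B$ as the trial pair shows that $w$ and $v$, at fixed $\tau$, are nonincreasing in $B$.

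By (a), the separatrix passes $\tau=3/2$. There are then three possibilities.

* **Turning:** $F$ first vanishes at some $\tau<3$. If also $\dot F=0$ there, then $\ddot F=2(1-\tau)w<0$, contradicting $F>0$ just before. The zero is therefore transversal.
* **Crossing:** $\tau$ reaches $3$ in finite time. This is transversal, since $F=w>0$ there.
* **Homoclinic:** neither occurs. Then $\tau$ increases to a limit greater than $3/2$, so $X$ and $w$ tend to zero, and the limit must be $3$.

In the third case $Z\sim z_\infty e^{-T}$, with $z_\infty=\int e^TX^2\,dT>0$. Equation (6) gives $3-\tau\sim w/4$, so $X$ is of exact order $e^{-2T}$. The loop therefore returns along the $Z$ axis, and

$$G:=F/\theta\to\tfrac13,\qquad W:=w/F\to4.$$

We also have

$$\dot G=(1+G)\,[\Lambda-1+(2\tau-3)G].\tag{7}$$

If $(2\tau-3)G\ge1$ at some time, then $G>1/3$ and $G$ increases thereafter, which forces crossing.

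At $B=1/5$, bound (c) gives $G\ge1/2$ at $\tau=5/2$, so the separatrix crosses. At $B=1/3$, bound (b) forces turning. Both outcomes are open in $B$, so a loop exists at some $B_*\in(1/5,1/3)$. Its mirror image under $X\mapsto-X$ completes the butterfly. By (7), the loop satisfies

$$W>2(\tau-1)\qquad\text{for }\tau>3/2.\tag{8}$$

The parameter $B$ splits the loop transversally. Indeed, $y=-\partial_B\log w$, taken at fixed $\tau$, is nonnegative and satisfies

$$\dot y=W(1-\Lambda)y-\frac{d\Lambda}{dB},\qquad \frac{d\Lambda}{dB}<0.$$

It therefore grows at least like $e^{(4-o(1))T}$. For a variation $\delta$ taken at fixed time, the corresponding $y$ is given by

$$Fwy=\dot w\,\delta\tau-F\,\delta w.\tag{9}$$

If the derivative of the splitting vanished, $\partial_B(X,\dot X,Z)$ would be bounded. Equation (9) would then give $y=O(e^{3T})$, a contradiction. The eigenvalue sum depends only on $\mu$, with nonzero derivative, so $(\mu,B)$ is an admissible unfolding.

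### C. The separatrix value

On the loop, define

$$b=\frac{2B}{1+Bn}>\frac1{4-\tau},\qquad H=3-\tau+F-(1+\tau)\Lambda,\qquad \Xi=\frac{WH}F.$$

From (6) we get $\dot\Lambda=\Lambda(n-\Lambda-bF)$ and $\dot F=w(\Lambda-1)-nF$. Consequently

$$\dot H=-(\Lambda+\tau)H+Ff,\qquad \dot\Xi=W[f-2(\Lambda-1)\Xi]-5(\tau-1)\Xi,\tag{10}$$

where

$$f=[1+(1+\tau)b]\Lambda+3\tau-5=\frac{(1+5B)v}{1+Bv}+3\tau-5.$$

**Lemma 4.** *On the loop, $\Xi\ge-Q$, where $Q=\dfrac{3-\tau}{4-\tau}-\dfrac{2\tau}{9-\tau}$.*

*Proof.* The function $Q$ is concave, with values $\frac34,\frac5{12},\frac1{22},-1$ at $\tau=0,1,\frac95,3$. For $\tau\le3/2$, bound (a) gives

$$f\ge\frac{10\hat v}{5+\hat v}+3\tau-5,\qquad \hat v=3-\tfrac43\tau.$$

This lower bound is concave, with values $-\frac54,\frac12,\frac76$ at $\tau=0,1,\frac32$.

*The range $\tau\le1$.* Here $f\ge(7\tau-5)/4$. Bound (d) and $\Lambda>n$ give $(\Lambda+\tau)/F\ge3/(2\tau)$. Hence $E=H+\frac12\tau(1-\tau)$ satisfies

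$$E'+\frac{\Lambda+\tau}FE\ge\frac34(1-\tau)+\frac{7\tau-5}4+\frac12-\tau=0.$$

Since $E(0)=0$, we get $E\ge0$. Using (a) again, together with $(2-\tau)^2\ge4(1-\tau)$,

$$-\Xi\le\frac{(1-\tau)(5-2\tau)}{2(2-\tau)^2}\le\frac{5-2\tau}8\le Q.$$

*The range $1\le\tau\le9/5$.* We claim that $f>0$ at any zero of $H$. For $\tau\le3/2$ this was shown above. For larger $\tau$, the equation $H=0$ implies $\Lambda>(3-\tau)/(1+\tau)>5-3\tau$. Since $H(1)\ge0$, it follows that $\Xi\ge0>-Q$.

*The range $\tau\ge9/5$.* Let $\Xi_0=(5\tau-9)/6$. Then

$$-Q\le\Xi_0\le\frac{\tau-1}2,\qquad \frac5{4-\tau}-2\Xi_0\ge\frac{10}{\sqrt3}-\frac{11}3>2.$$

At a point where $\Xi=\Xi_0$, Eq. (8) gives $H\le F/4$, so $\Lambda>3F/(4+4\tau)$. Equations (8) and (10) now yield

$$\dot\Xi>2(\tau-1)\Big[2\Lambda+3\tau-5-\frac{\Xi_0}2\Big]>3\,\frac{\tau-1}{\tau+1}F\ge\frac67F>\dot\Xi_0.$$

Thus $\Xi$ cannot fall below $\Xi_0$. $\square$

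**Lemma 5.** *The separatrix value satisfies $0<A<2$.*

*Proof.* Take a solution of the variational equation with $\delta Z\sim e^{-T}$, $\delta X\to x_0/2$ and $\delta\dot X\to0$ as $T\to-\infty$. Let $c_\infty=\lim_{T\to\infty}e^{-T}\delta X$.

During a passage near the saddle, the product of the unstable coordinate and $Z$ is conserved to leading order. An orbit displaced from the loop by $\varsigma$ times this variation leaves with product $\varsigma x_0$ and returns with product $\varsigma c_\infty z_\infty$. Hence

$$A=c_\infty z_\infty/x_0.$$

At fixed $\tau$, the variations $y=-\delta\log w$ and $z=-\delta\log X^2$ satisfy

$$\dot y=\Lambda(z-y)-W(\Lambda-1)y,\qquad \dot z=2(\tau-1)Wy.$$

As $T\to-\infty$ we have $\delta\tau\sim\frac12e^{-T}$, so $Fy\sim\frac35e^{-T}$ and $Fz\sim e^{-T}$. The system for $(y,z-y)$ is cooperative, because $\Lambda>\max(n,0)$. Therefore $z>y>0$ for all $T$.

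The ratio $\kappa=\Lambda z/y>0$ tends to $5$ at $-\infty$ and solves

$$\dot\kappa=\mathcal R(\kappa):=\kappa\,[\,n-bF+W(\Lambda-1)-\kappa\,]+2(\tau-1)W\Lambda.$$

Let $h=\tau(1-\tau/9)$ and $\bar\kappa=3-\tau+Fh'/h$. Substitution gives

$$\mathcal D:=\dot{\bar\kappa}-\mathcal R(\bar\kappa)=F\Big[\Xi+(3-\tau)b-\frac{2\tau}{9-\tau}\Big]+\frac{h'}h\Big(b-\frac2{9-2\tau}\Big)F^2.$$

This is positive by Lemma 4 and $b>1/(4-\tau)$. The difference $e=\kappa-\bar\kappa$ obeys $\dot e=-m(T)e-\mathcal D$, where $e\to0$ and $m\to2$ as $T\to-\infty$. Hence $\kappa<\bar\kappa$.

Finally, $\Theta=XFwy/h$ satisfies $\dot\Theta=(\kappa-\bar\kappa)\Theta$, so it is strictly decreasing. Its limit is positive, since $\bar\kappa$ is integrable at $+\infty$. We evaluate both limits from (9), using $X\delta\tau=-(3c_\infty+o(1))e^T$ at $+\infty$:

$$\Theta(-\infty)=3x_0,\qquad \Theta(+\infty)=\tfrac32c_\infty z_\infty.$$

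Thus $0<A<2$. $\square$

The criterion now applies. We fix $B\in(1/5,1/3)$ near $B_*$ and an interval $(\mu_2,\mu_3)$ just above $2$ in the Lorenz region. We may assume $\mu_1<2$. Let $\mathcal L$ be the maximal invariant set in the trapping region, and let $\varphi^T$ be the flow of (4).

Because $A\ne0$, the plane spanned by the flow direction and the variation in Lemma 5 is transverse to the strong stable direction. The butterfly therefore has a dominated splitting $E^s\oplus E^{cu}$, and this splitting extends to the nearby set $\mathcal L$.

At the origin, the exponents on $E^{cu}$ are $-1$ and a number greater than $1$. For every other ergodic measure on $\mathcal L$, they are $0$ and a positive number, because the return map expands. On a compact invariant set, the maximal growth rate of a continuous subadditive cocycle is the supremum of its rates over ergodic measures [14]. Hence $\mathcal L$ is singular hyperbolic, and

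$$\big\|(D\varphi^T|_{E^{cu}})^{-1}\big\|\le K_ae^{aT}\qquad\text{for every }a>1.\tag{11}$$

## V. Embedding the Attractor in the Swarm: Proof of the Theorem

Choose the square of Lemma 1 for the value of $B$ just fixed. This determines $C_0$, $v_0$ and $k$.

**Symmetric motions.** Each sink, cycle or Lorenz set found in Sec. IV has arbitrarily small neighborhoods $\mathcal N$ into which $\mathcal F$ points strictly. For large $K$ and small $\epsilon$, the set $\mathcal N\times\{|\zeta|\le K\epsilon\}$ is then a trapping region for (5).

The large coefficient in (5) is constant and skew-Hermitian, so it drops out of Gronwall estimates. For fixed $T_0$, the derivative of the time-$T_0$ map on the trapping region is therefore

$$D\varphi^{T_0}\oplus e^{-T_0/(2\eta)}V+O(\epsilon),\qquad V\text{ unitary}.\tag{12}$$

Near a sink this map is a contraction, so the sink persists.

Near a cycle, use a section defined by $u$ alone. Since $\zeta=O(\epsilon)$, the vector field is bounded. The derivative of the return map has contracting diagonal blocks, one bounded off-diagonal block, and one of order $\epsilon$. It is a contraction in a weighted norm, so the cycle persists.

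Near $\mathcal L$, the vibrations decay at the rate $1/(2\eta)>1$. By (11) they are dominated by $E^{cu}$. For large $T_0$ and small $\mathcal N$, the first term of (12) strictly preserves a cone around $E^{cu}$ and at least doubles the area of planes in it. Its inverse strictly preserves and expands a cone around $E^s\oplus\mathbb C^2$. These inequalities survive the $O(\epsilon)$ error, so the attracting set of (5) is singular hyperbolic.

Every singular hyperbolic attracting set of a smooth flow carries an ergodic SRB measure [15, Theorem 1]. The entropy of such a measure equals its positive Lyapunov exponent [16].

**Nonsymmetric motions.** Fix a small $\epsilon$. By Lemma 2, solutions that start in the trapping region with $|\mathsf o|\le\delta$, for small $\delta$, remain there and satisfy

$$|\mathsf o(T)|=O(\delta e^{-3T/4}).$$

Thus all four sets attract in the full phase space, and the center of mass converges. They consist of mills, since $\rho_j$ and $\dot\psi_j$ are $1+O(\epsilon^2)$. Restoring the rotation angle turns equilibria into rigid rotations and cycles into tori. This proves parts 1–3.

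For part 4, note that the symmetry $(\mathbf r_1,\mathbf r_2,\mathbf r_3,\mathbf r_4)\mapsto-(\mathbf r_3,\mathbf r_4,\mathbf r_1,\mathbf r_2)$ reverses $\mathsf o$ and fixes the symmetric variables. The blocks coupling these two groups in the variational equation are therefore $O(|\mathsf o|)$.

Multiply the variation of $\mathsf o$ by $e^{-3T/4}$. Both coupling blocks are then $O(\delta)$, and the weighted $\mathsf o$ block decays at a rate greater than $3/2$. By (11) it too is dominated by $E^{cu}$. The cone argument now gives exponential growth of area along every solution in the neighborhood. The weighted norm is no larger than the original one, so the largest Lyapunov exponent is positive.

The subspace (2) is invariant for all parameter values, and all the inequalities used are strict. The conclusions therefore persist under small changes of the five parameters. $\square$

The sign of $X$ records how the swarms are arranged in one another. For $X>0$, each agent's nearest neighbor belongs to its own swarm. For $X<0$, it belongs to the other swarm.

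**Corollary.** *Take parameters as in part 4.*

1. *For every $N\ge4$, Eq. (1) has a nonempty open set of initial data with positive largest Lyapunov exponent. Four agents approach the chaotic mill and the others scatter.*
2. *Let $N=4m$, replace $\lambda$ by $\lambda/m$, and let coincident agents exert no force on each other. Then two swarms of $2m$ agents each have an invariant set of positive entropy on which all agents circle a stationary center of mass.*

*Proof.* For the first claim, start the extra agents at a large distance $D_0$ from the mill, in distinct directions, moving outward at nearly unit speed. As long as their separations grow linearly, the forces on them are exponentially small and integrable. A continuity argument shows that the linear growth persists for all time.

Their interaction with the mill, together with its derivatives, is $O(e^{-D_0-t/2})$. The four milling agents therefore remain trapped, and both the bound on $\mathsf o$ and the cone estimates continue to hold.

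The diagonal blocks of the variational equation, for the mill and for the extra agents, have growth and decay rates $O(\epsilon)$ in $t$. After conjugation by their fundamental matrices, the coupling between these blocks is still integrable. It therefore leaves the largest exponent unchanged. All the conditions on the initial data are open.

For the second claim, place $m$ agents at each of the four positions. This subspace is invariant and carries exactly the four-agent equations. $\square$

## VI. Conclusion, Discussion and Future Works

We have proved that the combined mill of Eq. (1) can be periodic, toroidal or chaotic according to the repulsive strength alone. This replaces the numerical evidence for chaos in this model by a theorem, and it adds conclusions that a finite time series cannot supply. The chaos is permanent, it holds on an open set of parameters, and no stable periodic or quasi-periodic motion lies near the attractor. The mechanism is a feedback between the pairing of the agents and the angular momentum of the mill.

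The regime we treat differs from the one simulated in Ref. [6]. Our attracting mill has four agents, weak self-propulsion, and a repulsive strength above the range sampled there. Its route to chaos is traversed as $C$ decreases. We have not proved that a particular collision enters its basin, and we make no claim about $\mu\in[\mu_1,\mu_2]$. The second part of the Corollary includes swarms of fifty agents each, but the groups of coincident agents are unstable to splitting. Proving that a mill of many distinct agents has a high-dimensional chaotic attractor, as the Karhunen–Loève data suggest, remains open.
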